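# One magnetic spectrum determines a leafless quantum graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rueckriemen asked whether a compact metric graph is determined by its Bloch spectrum, and proved this for planar 3-connected graphs. We prove it for every graph without leaves, with no assumption on planarity, higher connectivity or edge lengths. Much less data suffices: either the finitely many spectra with fluxes $0$ and $\pi$, or a single spectrum at an explicit flux that does not depend on the graph. An unknown bounded electric potential is allowed. For graphs with leaves these data determine the core, and we show that they need not determine the pendant trees, or even where the trees are attached. The main step is a rigidity theorem for the length spectrum marked by homology modulo 2.

## 1. Introduction

A *graph* is a compact connected metric graph with finitely many edges. Loops and multiple edges are allowed, and vertices of degree two may be inserted or suppressed. We write $d$ for the path metric, $|X|$ for the length of a subgraph $X$, and $\beta(G)$ for the first Betti number. A graph is *leafless* if it has no vertex of degree one. If $\beta(G)\ge1$, the *core* of $G$ is the leafless graph obtained by repeatedly deleting pendant edges.

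For a character $\chi:H_1(G;\mathbb Z)\to U(1)$, let $\Delta_\chi$ be the magnetic Laplacian with holonomy $\chi$ and Kirchhoff vertex conditions. Following [R1], two graphs are *Bloch isospectral* if some Lie group isomorphism of their character tori preserves the spectrum of $\Delta_\chi$, with multiplicities. The question posed in [R1] is whether Bloch isospectral graphs are isometric.

### Previous results

The ordinary spectrum determines a graph under rational independence assumptions on its edge lengths [GS, KN], but not in general [vB, GS]. Isospectral families of leafless graphs are finite [R2].

Rueckriemen [R1] showed that the Bloch spectrum determines the Albanese torus, planarity, and the block structure of a leafless graph. He also showed that it determines planar 2-connected graphs up to 2-isomorphism, and planar 3-connected graphs completely.

Combined with the Torelli theorem of Caporaso and Viviani [CV], his result on the Albanese torus also distinguishes non-planar 3-connected graphs from one another. This is the strongest result on the question that I know. That method stops there, because the Albanese torus does not detect Whitney twists, the way blocks are attached, or the division of length between the edges of a 2-edge cut.

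Two related rigidity theorems use different data. A leafless graph is determined by its length function on free homotopy classes [CM]. A combinatorial graph with $\beta\ge2$ is determined by the isomorphism type of its maximal abelian cover [CCS]. Neither kind of data is supplied by the magnetic trace formula.

### New results

Write $(G,\chi)\approx(G',\chi')$ if there are bounded real potentials $q,q'$ such that the ordered eigenvalues of $\Delta_\chi+q$ and $\Delta_{\chi'}+q'$ satisfy $\mu_j-\mu'_j=o(j)$. Equality of the spectra is a special case.

Fix once and for all numbers $z_1,z_2,\ldots\in U(1)$ that are algebraically independent over $\mathbb Q$. Almost every sequence has this property. By the Lindemann–Weierstrass theorem, so does
$$e^{i\sqrt2},\ e^{i\sqrt3},\ e^{i\sqrt5},\ e^{i\sqrt7},\ e^{i\sqrt{11}},\dots$$
A *$z$-character* of $G$ is a character taking the values $z_1,\dots,z_{\beta(G)}$ on some basis of $H_1(G;\mathbb Z)$. The basis is arbitrary.

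**Theorem 1.** Let $G,G'$ be graphs with $\beta(G)\ge1$. Assume one of the following.

* **(a)** There is an isomorphism $\Phi$ between their groups of $\{\pm1\}$-valued characters such that $(G,\varepsilon)\approx(G',\Phi\varepsilon)$ for every $\varepsilon$.
* **(b)** $(G,\chi)\approx(G',\chi')$ for one $z$-character $\chi$ of $G$ and one $z$-character $\chi'$ of $G'$.

Then $|G|=|G'|$ and the cores of $G$ and $G'$ are isometric. If $G$ is leafless, then $G'$ is isometric to $G$.

Bloch isospectrality implies (a), by restriction to the 2-torsion of the character tori. Thus **every leafless graph is determined, among all graphs, by its Bloch spectrum**. We also show that (b) implies Bloch isospectrality.

For $h\in H(G):=H_1(G;\mathbb F_2)$, let $\ell(h)$ be the least length of a closed walk in the class $h$, with $\ell(0)=0$. Theorem 1 rests on the following geometric statement.

**Theorem 2.** Let $G,G'$ be leafless graphs. Every linear isomorphism $H(G)\to H(G')$ preserving $\ell$ is induced by an isometry $G\to G'$.

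The restriction to the core in Theorem 1 is necessary.

**Theorem 3.**

1. For every leafless graph $K$ and every $N$, there are $N$ pairwise non-isometric Bloch isospectral graphs with core $K$.
2. There are two Bloch isospectral graphs with three leaves each, and with a planar 3-connected core, such that no isometry of the cores matches the attachment points of the pendant edges.

There is also a discrete version. For a finite simple graph, let $A_\chi$ be a Hermitian adjacency matrix whose nonzero entries have modulus one and holonomy $\chi$.

**Corollary 4.** Let $G,G'$ be finite connected simple graphs of minimum degree at least two. If (a) or (b) holds with $\approx$ replaced by equality of the spectra of the matrices $A_\chi$, then $G$ and $G'$ are isomorphic.

Apart from elementary graph theory and spectral theory, we use two published results. One is the trace formula, stated in Section 6. The other is **Whitney's theorem** [W; O, §5.3]: a bijection between the edge sets of two simple 3-connected graphs that preserves cycles in both directions is induced by a graph isomorphism.

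## 2. Cycles and the distances between them

A *cycle* is a subgraph homeomorphic to a circle. We identify $H(G)$ with the edge sets in which every vertex has even degree, added by symmetric difference. Every such set is an edge-disjoint union of cycles.

A *block* is a graph that contains a cycle and is not disconnected by removing any one point. Any two points of a block lie on a common cycle, and so do any two edges.

The first lemma adapts arguments of [R1] to coefficients modulo 2.

**Lemma 5.**

1. $\ell(C)=|C|$ for every cycle $C$.
2. A class $h\ne0$ is a cycle if and only if $\ell(h)<\ell(a)+\ell(b)$ whenever $h=a+b$ with $a,b\neq0$.
3. For cycles $C,D$, we have $2d(C,D)=\max\{0,\ \ell(C+D)-\ell(C)-\ell(D)\}$.

*Proof.* A walk in the class $h$ traverses exactly the edges of $h$ an odd number of times. Hence $\ell(h)\ge|h|$, which gives (1).

Suppose that a cycle $C$ equals $a+b$ with $a,b\ne0$. Then $a$ and $b$ share an edge, because $C$ has no nonempty proper even subgraph. So $\ell(a)+\ell(b)\ge|a|+|b|>|C|$. Conversely, if $h\neq0$ is not a cycle, a shortest walk in $h$ repeats a vertex and splits there into two shorter closed walks. Their classes $a,b$ are nonzero by minimality, and $\ell(a)+\ell(b)\le\ell(h)$. This proves (2).

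If $C$ and $D$ meet, concatenation gives $\ell(C+D)\le|C|+|D|$. If they are disjoint, a walk in the class $C+D$ covers both. It also covers an arc joining them with no edge in $C\cup D$, and it traverses each edge of that arc at least twice. Thus $\ell(C+D)\ge|C|+|D|+2d(C,D)$, and a shortest connecting arc gives equality. ∎

A *cycle equivalence* is a linear isomorphism $\varphi:H(G)\to H(G')$ that restricts to a bijection $C\mapsto C'$ between the sets of cycles and satisfies
$$|C'|=|C|,\qquad d(C',D')=d(C,D).$$
By Lemma 5, an isomorphism preserving $\ell$ is a cycle equivalence. We will show that every cycle equivalence between leafless graphs is induced by an isometry $f$, meaning that $f(C)=C'$ for all $C$.

**Lemma 6.** A cycle equivalence $\varphi$ satisfies $|\varphi h|=|h|$ for all $h$. If $G,G'$ are blocks, then after subdivision $\varphi$ is induced by a length-preserving bijection $\psi$ of the edge sets. No subdivision is needed if each graph is a single loop or is 3-edge-connected.

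*Proof.* Writing $h$ as an edge-disjoint union of cycles gives $|\varphi h|\le|h|$. Equality follows by symmetry.

Now let $G,G'$ be blocks, and identify $H(G')$ with $H(G)$ through $\varphi$. Each edge $e$ defines a nonzero linear functional $\xi_e:H(G)\to\mathbb F_2$, the coefficient of $e$. Let $w_\xi$ be the total length of the edges of $G$ with $\xi_e=\xi$. Then
$$|h|=\sum_{\xi\ne0}w_\xi\,\frac{1-(-1)^{\xi(h)}}2 .$$
Linear independence of characters gives $w_\xi=w'_\xi$. For each $\xi$, the edges of $G$ and of $G'$ with functional $\xi$ therefore give two partitions of an interval of length $w_\xi$. A common refinement gives $\psi$.

In a 3-edge-connected graph, for any distinct edges $e_1,e_2$ there is a cycle containing $e_1$ but not $e_2$. So distinct edges have distinct functionals, and no refinement is needed. ∎

A *chain* from $u$ to $v$ is a finite sequence of arcs and blocks, each with two distinct terminals, joined end to end, with outer terminals $u$ and $v$. We will use the following standard fact.

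> **(Ch)** If a block is the union of two subgraphs $X,Y$, each containing an edge, with $X\cap Y=\{u,v\}$, then $X$ and $Y$ are chains from $u$ to $v$.

Indeed, $X$ is connected and becomes a block when an edge $uv$ is added, so its block–cut tree is a path from $u$ to $v$.

## 3. Points that cycles cannot distinguish

The *double* of a finite metric tree $T$ consists of two copies of $T$, with each leaf identified with its copy. A *mirror* of a block is the isometry $\iota$ that exchanges the two copies, in some presentation of the block as a double. Such graphs are familiar from the theory of hyperelliptic graphs [BN, C].

Call points $x,y$ of a block *twins* if $d(x,C)=d(y,C)$ for every cycle $C$.

**Lemma 7.** Let $\iota$ be a mirror of a block $B$.

1. $\iota$ maps each cycle to itself. It also maps each arc joining a point $x$ to $\iota x$ to itself.
2. If neither $x$ nor $y$ is fixed by $\iota$, then $d(x,y)\ne d(\iota x,y)$.
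3. If $B$ is not a circle and $x,y$ are twins, then $y\in\{x,\iota x\}$.

*Proof.* Let $x\mapsto\bar x$ be the folding map $B\to T$.

(1) Such a cycle or arc folds to a mod 2 sum of edges of $T$ with zero boundary. This sum vanishes because $T$ is a tree. So the cycle or arc uses the same edges in both copies.

(2) We may assume that $x,y$ lie in the same copy, so that $d(x,y)=d_T(\bar x,\bar y)$. A path from $\iota x$ to $y$ passes through a leaf $w$ of $T$. Its length is at least $d_T(\bar x,w)+d_T(w,\bar y)$, which exceeds $d_T(\bar x,\bar y)$.

(3) The double of a leaf-to-leaf path $P$ is a cycle, whose distance from $x$ is $d_T(\bar x,P)$. Suppose $\bar x\ne\bar y$. If the open segment $(\bar x,\bar y)$ contains a branch point of $T$, some such $P$ contains $\bar x$ but not $\bar y$. Otherwise take any branch point $w$, which exists because $B$ is not a circle. After exchanging $x$ and $y$ if necessary, $\bar x\in[w,\bar y]$. Choose $P$ through $w$ using two directions that do not lead to $\bar y$. Then
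$$d_T(\bar y,P)=d_T(\bar y,w)>d_T(\bar x,w)\ge d_T(\bar x,P).$$
In both cases $x,y$ are not twins. ∎

The next lemma is the reason that a twist which distances cannot detect does not change the graph.

**Lemma 8.** If $u\ne v$ are twins in a block $B$, then a mirror of $B$ exchanges them.

*Proof.* We use induction on $\beta(B)$. Call the closure of a component of $B\setminus\{u,v\}$ a *strand*. Every strand contains both $u$ and $v$, since $B$ has no cut point.

If $u$ had degree at least two in a strand, there would be a cycle through $u$ avoiding $v$, which is impossible for twins. So $u$, and likewise $v$, has degree one in each strand. In particular there are at least two strands. By (Ch), each strand $S$ is a chain that begins and ends with an arc.

For a cycle $C\subset S$, put $a=d_S(u,C)$, $b=d_S(v,C)$ and $\delta=d_B(u,v)>0$. The twin condition reads
$$\min\{a,\delta+b\}=\min\{b,\delta+a\}.$$
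If $a<b$, the left side is $a$ and the right side is larger. By symmetry we conclude that
$$d_S(u,C)=d_S(v,C)\quad\text{for every cycle } C\subset S. \tag{1}$$

Suppose that $S$ contains a block. Let $s$ be the length of the arc from $u$ to the first block, and $t$ the length of the arc from the last block to $v$. Apply (1) to a cycle through the first terminal of the first block. This gives $s\ge t$, with strict inequality if $S$ has more than one block. Symmetrically, $t\ge s$. Hence $S$ has exactly one block $A$, and $s=t$.

By (1), the terminals of $A$ are twins in $A$. Since $\beta(A)<\beta(B)$, induction shows that $A$ is the double of a tree, and that its terminals are the two copies of a non-leaf point. Attach a segment of length $s$ to the tree at this point. Call the resulting tree $T_S$, and root it at the free end of the new segment.

If $S$ contains no block, it is an arc. In that case let $T_S$ be a segment of length $|S|/2$, rooted at one end.

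In both cases $S$ consists of two copies of $T_S$ glued along their non-root leaves, and the two roots are $u$ and $v$. Join all the trees $T_S$ at their roots. The common root is not a leaf, because there are at least two strands. So $B$ is the double of this tree, and the mirror exchanges $u$ and $v$. ∎

**Lemma 9.** Let $(x_i)$ and $(y_i)$ be finite families in a block $B$. Suppose that $x_i,y_i$ are twins and that $d(x_i,x_j)=d(y_i,y_j)$ for all $i,j$. Then an isometry of $B$ that preserves every cycle sends each $x_i$ to $y_i$.

*Proof.* If $B$ is a circle, realise it as a round circle centred at $0\in\mathbb R^2$. The two families have the same Gram matrix, so an orthogonal map carries one to the other.

Suppose that $B$ is not a circle. If $x_i=y_i$ for all $i$, take the identity. Otherwise, say $x_1\ne y_1$. Lemma 8 gives a mirror $\iota$ with $\iota x_1=y_1$. By Lemma 7(3), $y_i\in\{x_i,\iota x_i\}$ for every $i$. If $y_i=x_i\ne\iota x_i$, then $d(x_1,x_i)=d(\iota x_1,x_i)$, contrary to Lemma 7(2). So $y_i=\iota x_i$ for all $i$. ∎

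## 4. Rigidity of blocks

A *necklace* in a block $G$ is a family of edge-disjoint sub-blocks $B_1,\dots,B_n$, with $n\ge2$, that satisfies two conditions:

* each $B_i$ meets the union $R_i$ of the edges outside $B_i$ in exactly two points $u_i,v_i$;
* some cycle $Z$ contains an edge of each $B_i$ and all the edges that lie in no $B_i$.

We call the $B_i$ *beads*, the points $u_i,v_i$ *terminals*, and any such $Z$ a *string*.

The intersection $I_i=Z\cap B_i$ is an arc from $u_i$ to $v_i$. Thus $G$ is the circle $Z$ with the beads attached along arcs $I_i$ that have disjoint interiors. Adjacent beads may share terminals. Replacing $I_i$ by another arc from $u_i$ to $v_i$ in $B_i$ gives another string. Moreover
$$H(G)=\mathbb F_2Z\oplus\bigoplus_i H(B_i). \tag{2}$$

**Lemma 10.** After suppressing vertices of degree two, a block with no necklace is one of the following: a single loop, two vertices joined by at least three edges, or a simple 3-connected graph.

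*Proof.* Suppose that the block $G$ is none of these. Then it is loopless, has at least three vertices, and has minimum degree at least three.

If there are two parallel edges, with ends $u,v$, let $X$ be their union. Otherwise $G$ is simple and has a separating pair of vertices $u,v$. In that case let $X$ be the closure of a component of $G\setminus\{u,v\}$ that contains a vertex. Let $Y$ be the union of the remaining edges.

By (Ch), $X$ and $Y$ are chains from $u$ to $v$. Neither is an arc, since each contains a pair of parallel edges or an interior vertex of degree at least three. So each contains a block, and the blocks of the two chains form a necklace. ∎

**Lemma 11.** Let $\psi$ be a bijection between the edge sets of blocks $G,G'$ that preserves cycles in both directions. Then $\psi$ maps necklaces to necklaces and their strings to strings.

*Proof.* Put $B_i'=\psi B_i$ and $R_i'=\psi R_i$. Any two edges of $B_i'$ lie on a common cycle in $B_i'$, so $B_i'$ is a block. The defining conditions for a string are clearly preserved. It remains to count the points of $B_i'\cap R_i'$.

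For an edge set $X$, let $r(X)$ be the largest size of a cycle-free subset. It equals the number of vertices of $X$ minus the number of components of $X$, and $\psi$ preserves it. Suppose that $R_i'$ has $c$ components and shares $k$ vertices with $B_i'$. Since $R_i$ is connected and shares two vertices with $B_i$,
$$k-c=r(B_i')+r(R_i')-r(G')=r(B_i)+r(R_i)-r(G)=1 .$$
Each component of $R_i'$ meets $B_i'$ in at least two vertices, because $G'$ is a block. So $k\ge2c$, which forces $c=1$ and $k=2$. ∎

**Proposition 12.** Every cycle equivalence between blocks $G,G'$ is induced by an isometry.

*Proof.* We use induction on $\beta(G)$.

Suppose first that $G$ has no necklace. By Lemmas 6 and 11, neither has $G'$. Suppress the vertices of degree two. Lemmas 10 and 6 then give a length-preserving edge bijection that induces the cycle equivalence. The three types in Lemma 10 are distinguished by the least number of edges in a cycle, so $G$ and $G'$ have the same type. For the first two types, every edge bijection is induced by an isomorphism. For the third, apply Whitney's theorem.

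Now suppose that $G$ has a necklace $B_1,\dots,B_n$. Take $\psi$ as in Lemma 6, and choose a **shortest** string $Z$. By Lemma 11, the $B_i'=\psi B_i$ form a necklace in $G'$, possibly in a different cyclic order, and $Z'$ is a shortest string for it. Each $I_i$ is a shortest path between its ends in $B_i$. The same holds for $I_i'=Z'\cap B_i'$ in $B_i'$.

*Step 1: the individual beads.* The block $G_i=B_i\cup Z$ is isometrically embedded in $G$. Indeed, an excursion of a path out of $G_i$ lies in some $B_j$ and has its ends on $I_j$, so it can be replaced by a subarc of $I_j$ that is no longer. Likewise $G_i'=B_i'\cup Z'$ is isometrically embedded in $G'$.

Hence $\psi$ restricts to a cycle equivalence between $G_i$ and $G_i'$. By (2), $\beta(G_i)<\beta(G)$. So this restriction is induced by an isometry $f_i:G_i\to G_i'$. Since a block is the union of its cycles,
$$f_i(B_i)=B_i',\qquad f_i(Z)=Z',\qquad f_i(I_i)=I_i'.$$

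*Step 2: projecting cycles to the string.* For a cycle $C\subset B_i$, put $a(C)=d_{B_i}(u_i,C)$ and $b(C)=d_{B_i}(v_i,C)$. Then $|a(C)-b(C)|\le|I_i|$. Define
$$c(C)=\tfrac12\big(a(C)+b(C)-|I_i|\big).$$
Let $p(C)$ be the point of $I_i$ whose distances along $I_i$ from $u_i$ and $v_i$ are $a(C)-c(C)$ and $b(C)-c(C)$. These two numbers are nonnegative and add up to $|I_i|$.

Neither $c(C)$ nor $p(C)$ depends on the order of the two terminals. With the same definitions in $G'$, we therefore have
$$c(C')=c(C),\qquad p(C')=f_i(p(C)). \tag{3}$$

Let $d_Z$ be the intrinsic metric of the circle $Z$. We claim that for cycles $C\subset B_i$ and $D\subset B_j$ with $i\neq j$,
$$d(C,D)=c(C)+c(D)+d_Z\big(p(C),p(D)\big). \tag{4}$$

To prove this, orient $Z$ and name the terminals so that each $I_k$ runs from $u_k$ to $v_k$. Let $s,t\ge0$ be the lengths of the forward arcs from $v_i$ to $u_j$ and from $v_j$ to $u_i$. Unroll the necklace into a bi-infinite chain. This is the covering in which $Z$ becomes a line and the beads lift homeomorphically. The lifted terminals are cut points, and the line is a geodesic. The distances from a fixed lift of $C$ to the lifts of $D$ are therefore
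$$b(C)+s+a(D)+m|Z|\quad\text{and}\quad a(C)+t+b(D)+m|Z|,\qquad m=0,1,2,\dots$$
Their minimum is $d(C,D)$. Subtracting $c(C)+c(D)$ from the two values with $m=0$ gives the lengths of the two arcs of $Z$ between $p(C)$ and $p(D)$. This proves (4). The same proof applies in $G'$.

*Step 3: matching the strings.* For all cycles $C,D$ contained in beads,
$$d_{Z'}\big(p(C'),p(D')\big)=d_Z\big(p(C),p(D)\big).$$
For different beads this follows from (3) and (4). For a single bead it follows from (3), because $f_i$ maps $Z$ isometrically onto $Z'$. By the circle case of Lemma 9, there is an isometry $g:Z\to Z'$ with $g(p(C))=p(C')$ for all such $C$.

Each $B_i$ has a cycle $C$ through both terminals. For this cycle, $p(C)$ and $p(C')$ are the midpoints of $I_i$ and $I_i'$. These arcs have equal lengths, so $g(I_i)=I_i'$.

*Step 4: gluing.* On the interval $I_i$, the map $f_i^{-1}\circ g$ is the identity or the reflection. It fixes $p(C)$ for every cycle $C\subset B_i$.

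If it is the identity, put $F_i=f_i|_{B_i}$. If it is the reflection, then every $p(C)$ is the midpoint of $I_i$. So $a(C)=b(C)$ for all cycles $C\subset B_i$, which says that $u_i,v_i$ are twins in $B_i$. By Lemma 8, a mirror $\iota$ of $B_i$ exchanges them. By Lemma 7(1), $\iota$ preserves every cycle of $B_i$ and reflects $I_i$. In this case put $F_i=f_i\circ\iota$.

In both cases $F_i:B_i\to B_i'$ is an isometry that agrees with $g$ on $I_i$ and sends each cycle $C$ to $C'$. So $g$ and the $F_i$ glue to an isometry $G\to G'$. It sends $Z$ to $Z'$, and by (2) it induces the given cycle equivalence. ∎

## 5. Proof of Theorem 2

Let $\varphi$ be a cycle equivalence between leafless graphs $G,G'$. By the *blocks of $G$* we mean its maximal sub-blocks. They are isometrically embedded, and every edge outside them is a bridge.

Two cycles $C,D$ share an edge exactly when $|C+D|<|C|+|D|$. By Lemma 6, $\varphi$ preserves this relation. Its transitive closure is the relation of lying in the same block. So $\varphi$ gives a bijection $B\mapsto B'$ of blocks, and Proposition 12 gives isometries $f_B:B\to B'$ that induce $\varphi$ on $H(B)$. Since blocks are unions of cycles, $\varphi$ also preserves the distance between two blocks, and between a block and a cycle.

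*Attachment points.* For distinct blocks $A,B$, all paths from $A$ first meet $B$ at the same point $\pi_BA$. For a cycle $C\subset B$ and blocks $A,A_1,A_2$ different from $B$,
$$d(\pi_BA,C)=d(A,C)-d(A,B),$$
$$d(\pi_BA_1,\pi_BA_2)=\max\{0,\ d(A_1,A_2)-d(A_1,B)-d(A_2,B)\}.$$
For the second formula, note that if the two points differ, every path from $A_1$ to $A_2$ passes through both. If they coincide, use the triangle inequality.

Consequently the families $x_A=\pi_BA$ and $y_A=f_B^{-1}(\pi_{B'}A')$ satisfy the hypotheses of Lemma 9. Precompose $f_B$ with the isometry given by that lemma. Then $f_B$ still induces $\varphi$, and
$$f_B(\pi_BA)=\pi_{B'}A'\qquad\text{for all }A\ne B.$$

For points $x\in A$ and $y\in B$ in distinct blocks,
$$d(x,y)=d(x,\pi_AB)+d(A,B)+d(\pi_BA,y).$$
Hence $d(f_Ax,f_By)=d(x,y)$. In particular, the maps agree at points shared by several blocks. They combine to a distance-preserving bijection $f:U\to U'$, where $U$ and $U'$ are the unions of the blocks.

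*Bridges.* The closure $T$ of a component of $G\setminus U$ is a tree made of bridges. Because $G$ is leafless, its set of leaves is exactly $T\cap U$.

Call distinct points $x,y\in U$ *adjacent* if no $w\in U\setminus\{x,y\}$ satisfies $d(x,w)+d(w,y)=d(x,y)$. This holds exactly when $x,y$ are leaves of a common tree $T$. A third point adjacent to both must be a leaf of the same $T$. Otherwise $x$ and $y$ would be joined by a path that avoids the edges of $T$, although these edges are bridges.

The sets $T\cap U$ are therefore the maximal sets of at least two pairwise adjacent points. So $f$ maps them bijectively onto the corresponding sets in $U'$. A distance-preserving bijection between the leaves of two finite metric trees extends to an isometry of the trees (see, for example, [R1, §2]). Hence $f$ extends to an isometry $G\to G'$, and this isometry induces $\varphi$. ∎

## 6. Proofs of Theorem 1 and Corollary 4

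A *periodic orbit* $p$ is an oriented closed edge-walk, taken up to cyclic rotation. Let $l_p$ be its length, $[p]\in H_1(G;\mathbb Z)$ its class, and $r_p$ the number of times it repeats a primitive orbit. Let $\sigma_p$ be the product of one factor for each passage of $p$ through a vertex $v$. The factor is $2/\deg v-1$ if the walk turns back, and $2/\deg v$ otherwise. For $t>0$, define the finite sums
$$n(t,h)=\sum_{l_p=t,\ [p]=h}\frac{\sigma_p}{r_p}\in\mathbb Q,\qquad a_\chi(t)=\sum_h n(t,h)\chi(h).$$

Write the eigenvalues of $\Delta_\chi$ as $k_j^2$ with $k_j\ge0$. The **trace formula** [Ro, KS, BE], also used in [R1, §6], is the following identity of distributions in $s\in\mathbb R$:
$$\sum_j2\cos(k_js)=2|G|\,\delta(s)+1-\beta(G)+\sum_{t>0}t\,a_\chi(t)\big(\delta(s-t)+\delta(s+t)\big). \tag{5}$$
The last sum is locally finite.

The next lemma is a form of the principle that asymptotically isospectral Laplacians are isospectral, due to Kurasov and Suhr [KSu]. We include a proof.

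**Lemma 13.** If $(G,\chi)\approx(G',\chi')$, then $|G|=|G'|$ and $a_\chi(t)=a'_{\chi'}(t)$ for all $t>0$.

*Proof.* By the min–max principle, $|\mu_j-k_j^2|\le\|q\|_\infty$, and similarly for $G'$. So $k_j^2-k_j'^2=o(j)$. By Weyl's law, $k_j$ and $k_j'$ grow linearly in $j$. Hence $k_j-k_j'\to0$.

Take an even $\rho\in C_c^\infty(\mathbb R)$ with $\rho(0)=1$, and put $\hat\rho(k)=\int\rho(s)\cos(ks)\,ds$. Testing (5) against $\rho(R(s-t))$ gives
$$\lim_{R\to\infty}\frac2R\sum_j\hat\rho(k_j/R)\cos(k_jt)=\begin{cases}2|G|,&t=0,\\ t\,a_\chi(t),&t>0.\end{cases}$$
For fixed $t$, the $k$-derivative of $\hat\rho(k/R)\cos(kt)$ is $O((1+k/R)^{-2})$, uniformly in $R\ge1$. So the expressions for $G$ and $G'$ differ by
$$O\Big(\frac1R\sum_j\frac{|k_j-k_j'|}{(1+j/R)^2}\Big),$$
which tends to zero. ∎

**Proof of Theorem 1 under (a).** The $\{\pm1\}$-valued characters form the dual group of $H(G)$. Let $\varphi:H(G)\to H(G')$ be the isomorphism defined by $(\Phi\varepsilon)(\varphi h)=\varepsilon(h)$. For $h\in H(G)$, Fourier inversion gives
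$$\bar n(t,h):=\sum_{l_p=t,\ [p]\equiv h \bmod 2}\frac{\sigma_p}{r_p}=2^{-\beta(G)}\sum_\varepsilon\varepsilon(h)\,a_\varepsilon(t).$$
By Lemma 13, $\bar n(t,h)=\bar n'(t,\varphi h)$ and $|G|=|G'|$.

A shortest orbit in a nonzero class never turns back, so it has $\sigma_p>0$. Therefore
$$\ell(h)=\min\{t:\bar n(t,h)\ne0\}\qquad(h\ne0).$$
This positivity argument comes from [R1]. It shows that $\varphi$ preserves $\ell$.

Passing to the core changes neither $H$ nor $\ell$, so the cores are isometric by Theorem 2. If $G$ is leafless, the core of $G'$ has length $|G|=|G'|$, and so it is all of $G'$. ∎

**Proof of Theorem 1 under (b).** Let $N=\max\{\beta(G),\beta(G')\}$. Use the bases that define $\chi$ and $\chi'$ to identify the two integral homology groups with the subgroups of $\mathbb Z^N$ spanned by the first $\beta(G)$ and the first $\beta(G')$ coordinates. Extend $n$ and $n'$ by zero. By Lemma 13, $|G|=|G'|$ and, for each $t>0$,
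$$\sum_{h\in\mathbb Z^N}\big(n(t,h)-n'(t,h)\big)z_1^{h_1}\cdots z_N^{h_N}=0 .$$
The left side is a Laurent polynomial in the $z_j$ with **rational** coefficients, whatever the edge lengths are. Algebraic independence gives $n=n'$.

Every nonzero integral class $h$ has $n(t,h)>0$ when $t$ is its minimal length. So the two subgroups coincide, and $\beta(G)=\beta(G')$. It follows that the right sides of (5) agree for every character of $\mathbb Z^N$. Taking Fourier transforms shows that $G$ and $G'$ are Bloch isospectral. Hence (a) holds. ∎

**Proof of Corollary 4.** We have $\operatorname{tr}A_\chi^m=\sum_h\nu(m,h)\chi(h)$, where the nonnegative integer $\nu(m,h)$ counts based closed walks of length $m$ in the class $h$. (See [LR] for a systematic treatment of such identities.) The two arguments above, with $\nu$ in place of $n$, give an isomorphism $H(G)\to H(G')$ that preserves $\ell$ for unit edge lengths. Theorem 2 gives an isometry.

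If the graphs are circles, they have the same number of edges. Otherwise the vertices are exactly the points at integer distance from a point of degree at least three, so the isometry is a graph isomorphism. ∎

## 7. Graphs with leaves: proof of Theorem 3

We use a standard counting formula (compare [F]). Let $W$ be a finite set of vertices, and let $\Delta^W_\chi$ be the operator with Dirichlet conditions on $W$.

For real $\lambda\notin\operatorname{spec}\Delta_\chi^W$, the form domain of $\Delta_\chi$ is the direct sum of two subspaces: the functions vanishing on $W$, and the functions solving the eigenvalue equation off $W$. They are orthogonal for the quadratic form of $\Delta_\chi-\lambda$. On the second subspace, parametrised by the values on $W$, this form is given by the Dirichlet-to-Neumann matrix $M_\chi(\lambda)$. Hence
$$\#\{\text{eigenvalues of }\Delta_\chi\text{ below }\lambda\}=\#\{\text{eigenvalues of }\Delta^W_\chi\text{ below }\lambda\}+n_-\big(M_\chi(\lambda)\big),$$
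where $n_-$ counts negative eigenvalues.

So the Dirichlet spectrum and $M_\chi$ together determine the spectrum, with multiplicities. The Dirichlet spectrum is the union, and $M_\chi$ is the sum, of the contributions of the components of $G\setminus W$.

**Part 1.** We exchange subgraphs that have equal Dirichlet-to-Neumann functions. For this method of producing isospectral graphs see [KM, P]. Define two rooted trees:

* $T_1$ consists of three edges of length $3$ at the root.
* $T_2$ has three edges of length $1$ at the root. Two of them each carry three further edges of length $1$ at their far ends.

Put $\lambda=-\kappa^2$ and $\tau=\tanh\kappa$. A pendant edge of length $l$ contributes $\kappa\tanh(\kappa l)$ at its root. A unit edge followed by a tree with contribution $\kappa m$ contributes $\kappa(m+\tau)/(1+m\tau)$. The identity
$$3\tanh3\kappa=\frac{9\tau+3\tau^3}{1+3\tau^2}=\tau+2\cdot\frac{4\tau}{1+3\tau^2}$$
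shows that $T_1$ and $T_2$ contribute the same meromorphic function of $\lambda$.

Attach a path of length $N$ to a point of $K$, and let $x_i$ be its point at distance $i$ from $K$. For $1\le j\le N$, form $G_j$ by attaching $T_2$ at $x_j$ and a copy of $T_1$ at each other point of $W=\{x_1,\dots,x_N\}$.

For every $\chi$, neither the Dirichlet spectrum nor $M_\chi$ depends on $j$. So the graphs $G_j$ are Bloch isospectral. They are pairwise non-isometric, because the least distance from the core to a pendant edge of length $1$ in $G_j$ is $j$.

**Part 2.** Let $K$ be the complete graph on $W=\{v_1,v_2,v_3,w\}$. Give the edges $v_iv_{i+1}$ length $3$, with indices taken modulo $3$. Give $wv_1,wv_2,wv_3$ the lengths $4,5,6$. The only isometry of $K$ is the identity.

Form $G_+$ by attaching a pendant edge of length $1$ to each edge $v_iv_{i+1}$, at distance $1$ from $v_i$. Form $G_-$ in the same way, using distance $2$. No isometry of the cores matches the attachment points.

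The components of $G_\pm\setminus W$ are trees, and they are isometric in pairs. So the Dirichlet spectra agree for every $\chi$.

Represent $\chi$ by the same magnetic potential on $K$ in both graphs. The $i$-th decorated edge contributes, in the rows and columns $v_i,v_{i+1}$, the matrix
$$\begin{pmatrix}a&b\,e^{i\theta_i}\\ b\,e^{-i\theta_i}&c\end{pmatrix}\ \text{ in }G_+,\qquad \begin{pmatrix}c&b\,e^{i\theta_i}\\ b\,e^{-i\theta_i}&a\end{pmatrix}\ \text{ in }G_-.$$
Here $\theta_i$ is the magnetic phase along the edge, and $a,b,c$ are real functions of $\lambda$ that do not depend on $i$. In both graphs, each $v_i$ receives the diagonal contribution $a+c$ from its two decorated edges. All other contributions coincide. So the matrices $M_\chi$ agree, and $G_+$ and $G_-$ are Bloch isospectral. ∎
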